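\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QL}{\bar{\mathbf{Q}}_\ell}
\newcommand{\V}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
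\newcommand{\AH}{\mathsf{AH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HHH}{\mathsf{HHH}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\act}{\mathit{act}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\gr}{\mathrm{gr}^{\mathbf{w}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Link Homology and the Unipotent Locus via the Maximal Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the Weyl group of a split semisimple group.
Trinh attached to each object of its Hecke category a bigraded module over the
endomorphisms of the Springer sheaf.
His main theorem has two parts: (1) For a positive braid, this module is the
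weight-graded Borel--Moore homology of a Steinberg scheme.
(2) Its exterior-power isotypic components recover Khovanov--Rozansky homology.
We give a short proof of both parts for all $W$.
It rests on one affine paving, and needs neither realization functors nor the
structure theory of character sheaves.
The duality in (2) cannot hold as originally printed.
We show why, and prove the corrected statement as an isomorphism of functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Summary}

Let $G$ be a split semisimple group of rank $r$ over a finite field, with Weyl
group $W$, reflection representation $\V$, and flag variety $\cB$ of dimension $N$.
The Hecke category $\sH_W$ is the bounded homotopy category of an additive
category $\sC$ of pure complexes on $\cB\times\cB$.
Each braid $\beta$ has a Rouquier complex $\cR(\beta)\in\sH_W$.
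Termwise Hochschild homology defines a triply-graded functor $\HHH$ on $\sH_W$,
and in type $A$, Khovanov \cite{Kh} identified $\HHH(\cR(\beta))$ with the
Khovanov--Rozansky homology of the closure of $\beta$.

Webster--Williamson \cite{WW08,WW17} computed Hochschild homology by passing
to sheaves on $G$ through the character functor $\CH$.
Trinh \cite{T21} went on to restrict these sheaves along the inclusion
$\iota:\cU\to G$ of the unipotent locus, and to pair them with the Springer
sheaf $\cS$.
Applying
\[
\sA(K)=\Hom^\ast(\iota^\ast\CH(K),\cS)
\]
to each term of a complex and taking cohomology gives his bigraded functor $\AH$.
The main theorem of that paper \cite[Thms.~2--3]{T21} computes $\AH$ on positive
braids and extracts $\HHH$ from it.

The original proof constructs realization functors on $\cB\times\cB$ and $\cU$.
For this, it uses Lusztig's description of character sheaves along $\cU$ and a
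purity theorem of Rider--Russell.
It then discards the non-principal blocks by two orthogonality theorems.
In the principal block, it uses Lusztig's computation of $\End^\ast(\cS)$, a
comparison of two Steinberg schemes, and the theorem of Webster--Williamson.

We never decompose $\CH(K)$ into simple objects.
Both $\cS$ and the Grothendieck--Springer sheaf $\cG$ are induced from a maximal
torus $T$, so only the parabolic restriction of $\CH(K)$ to $T$ matters.
When $K$ is a Bott--Samelson sheaf, a paving by Schubert cells shows that this
restriction is an iterated extension of constant sheaves.
It follows that
\[
\Hom^\ast(\CH(K),\cG)\simeq\rH^\ast(T)\otimes\sA(K).
\]
Now take $W$-invariants.
The left side becomes Hochschild homology, and the right side becomes the sum of
the $\Lambda^i(\V)$-multiplicity spaces of $\sA(K)$.
The purity of $\sA(K)$, which comes from the same paving, gives the statement
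about positive braids.

Beyond the six operations and the Bruhat decomposition, we quote two results.
One is the smallness of the Grothendieck--Springer map, which defines the
$W$-action.
The other is the stability of $\sC$ under convolution, which makes $\sH_W$
monoidal.
No result of \cite{T21} is used.

The individual tools are not new.
Our paving is the torus case of the partition by which Lusztig analyzes the
restriction of character sheaves \cite[\S3]{L85}; compare the pavings by
galleries in \cite{Ha}.
Trinh--Williams \cite{TW} give related Deodhar decompositions of the open
Steinberg varieties.
Section~\ref{sec:braids} uses Deligne's weight spectral sequence \cite{De}.
Lemma~\ref{lem:ww} is the theorem of Webster--Williamson, reproved here to fix
the gradings.
Exterior powers of $\V$ also govern the Hochschild degree in the monodromic
model of Bezrukavnikov--Tolmachov \cite{BT}, which relies on Koszul duality.
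In type $A$, Ho--Li \cite{HL} corepresent each Hochschild degree using graded
sheaves and the formality of $\cG$.
Equivariant cohomology with compact supports was related to one extreme
Hochschild degree by Galashin--Lam \cite{GL}, and appears for closed Steinberg
varieties in \cite{T26}.
What we contribute is the direct proof of Theorem~\ref{thm:torus} below, and the
observation that it replaces the machinery listed above.

\subsection{Outline and Results}

Section~\ref{sec:setup} fixes notation.
We write $\gr$ for the weight grading and $R=\Sym(\V)$.
A graded Frobenius module is \textbf{pure} iff its part of degree $n$ has weight
$n$ for all $n$.
In Section~\ref{sec:torus}, we prove:

\begin{mainthm}\label{thm:torus}
For all $K\in\sC$, the module $\sA(K)$ is pure, and free of finite rank over $R^W$.
There are $W$-equivariant isomorphisms
\[
\gr_{2i+j}\Hom^{i+j}(\CH(K),\cG)\simeq\Lambda^i(\V)\otimes\sA^j(K),
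\]
natural in $K$ and given by $\iota^\ast$ when $i=0$.
\end{mainthm}

For $i=0$ and $K$ the unit object, this is \cite[Thm.~1]{T21}.
Sections~\ref{sec:braids} and \ref{sec:hochschild} deduce the two parts of the
main theorem.
Below, $\cZ(\beta)$ is the Steinberg scheme of $\beta$, and $\rH^{!,G}_\ast$ is
the Borel--Moore homology of the quotient stack.
We write $\sD$ for Verdier duality on $\sH_W$, which takes the Rouquier complex
of a braid to that of its mirror.

\begin{mainthm}\label{thm:braids}
For every positive braid $\beta$ of length $d$, we have isomorphisms
\[
\AH^{i,j}(\cR(\beta))\simeq\gr_{j+2r-d}\,\rH^{!,G}_{-(i+2r-d)}(\cZ(\beta)),
\]
compatible with the action of $\End^\ast(\cS)$, and in particular, of $W$.
\end{mainthm}

\begin{mainthm}\label{thm:kr}
For all $i,j,k$, we have an isomorphism
\[
\HHH^{i,2i+j,k}(\sD(-))\simeq\Hom_W(\Lambda^i(\V),\AH^{j+k,j}(-))
\]
of contravariant functors on $\sH_W$.
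\end{mainthm}

These statements differ from the printed ones in two ways.
The shift by $d$ in Theorem~\ref{thm:braids} is omitted in \cite{T21}, although
it is present in the Rouquier complexes there.
More seriously, the left side of \cite[Thm.~3]{T21} is the vector-space dual of
$\HHH^{i,i+j,k}(-)$.
That version is false for $r>0$, and no fixed reindexing repairs it.
Indeed, on the shifts $\one\sh{2n}$ of the unit object, we have
$\HHH^{0,0,0}=\Sym^n(\V)\neq0$ for all $n\geq0$.
But any fixed component of $\AH(\one\sh{2n})=\End^\ast(\cS)\sh{-2n}$ vanishes
for $n\gg0$.

The dual can stay on the outside if it is taken termwise and over $R^W$.
Let $(-)^\vee=\Hom_{R^W}(-,R^W)$, and let $\sM(K)$ be the Soergel bimodule of $K$.
In Section~\ref{sec:duality}, which the proofs of
Theorems~\ref{thm:torus}--\ref{thm:kr} do not need, we show:

\begin{mainthm}\label{thm:dual}
Naturally in $K\in\sC$, we have
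\[
\Hom_W(\Lambda^i(\V),\sA(K))\simeq\HH_{r-i}(\sM(K))^\vee\sh{2i-2r-2N}.
\]
\end{mainthm}

When $\HHH$ is finite-dimensional, as for knots, this does give a statement with
vector-space duals (Remark~\ref{rem:knots}).
For all links, it lets us read off the homology of $\beta$ itself, not only that
of its mirror, from $\cZ(\beta)$:

\begin{maincor}\label{cor:compact}
For every positive braid $\beta$ of length $d$, we have
\[
\HHH^{i,2i+j,k}(\cR(\beta))\simeq
\Hom_W(\Lambda^{r-i}(\V),\,\gr_{j+d+2N}\,\rH_{c,G}^{j+k+d+2N}(\cZ(\beta))),
\]
where $\rH^\ast_{c,G}$ is equivariant cohomology with compact supports.
\end{maincor}

\section{Sheaves and Functors}\label{sec:setup}

\subsection{}

All varieties are defined over a finite field $\mathbf{F}$.
Complexes are bounded, constructible, mixed, equivariant $\QL$-complexes, and
all functors are derived.
The spaces $\Hom^n(-,-)$ and $\rH^n(-)$ are computed over $\bar{\mathbf{F}}$ and
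carry Frobenius actions.
We view $\gr_n$ as the sum of the generalized eigenspaces of weight $n$, so it
is a direct summand and an exact functor.
After choosing a square root of $|\mathbf{F}|$, we set $\sh{1}=[1](\frac12)$.
On graded modules, $(M\sh{n})^j=M^{j+n}$.

Fix a split Borel subgroup $B=UT$, with projection $f:B\to T$.
Groups act on themselves and on their subgroups by conjugation.
Let $\V$ be the $\QL$-span of the characters of $T$, a self-dual representation
of $W$.
Then $\rH^\ast_T(\pt)=R$ and $\rH^\ast_G(\pt)=R^W$ are pure, with $\V$ in degree
$2$.
By contrast, $\rH^i(T)=\Lambda^i(\V)(-i)$ has weight $2i$.

\subsection{}

Let $O_w\subseteq\cB\times\cB$ be the $G$-orbit indexed by $w\in W$, and let
$\IC_w$ be the intersection complex of its closure, normalized to be
$\QL\sh{|w|}$ on $O_w$.
The category $\sC$ is the full subcategory of finite direct sums of the objects
$\IC_w\sh{n}$, and $\sH_W=\mathsf{K}^b(\sC)$.
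The duality $\sD=\mathcal{H}om(-,\QL\sh{2N})$ fixes each $\IC_w$.
On complexes, $(\sD\cK)^n=\sD(\cK^{-n})$.

For a word $\s=(s_1,\ldots,s_d)$ in the simple reflections, let
\[
\bar O(\s)=\{(x_0,\ldots,x_d)\in\cB^{d+1}:
(x_{k-1},x_k)\in\bar O_{s_k}\text{ for all }k\}.
\]
Let $e=(x_0,x_d):\bar O(\s)\to\cB\times\cB$.
The \textbf{Bott--Samelson sheaf} of $\s$ is $K_\s=e_\ast\QL$.
Convolution of these sheaves is concatenation of words, and the empty word gives
the unit $\one$.
The category $\sC$ is stable under convolution \cite[Prop.~3.2.5]{BY}.
Hence it contains each $K_\s$, and if $\s$ is a reduced word for $w$, then
$\IC_w$ is a summand of $K_\s\sh{|w|}$.
Therefore:
\begin{equation}\label{eq:summand}
\text{Every object of $\sC$ is a summand of a finite sum of objects $K_\s\sh{n}$.}
\end{equation}

The \textbf{Soergel bimodule} of $K\in\sC$ is
$\sM(K)=\rH^\ast_G(\cB\times\cB,K)$, where $R\otimes R$ acts through Chern
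classes from the two factors.
Since $\bar O(\s)$ is a tower of $\mathbf{P}^1$-bundles over $\cB$,
\eqref{eq:summand} shows that $\sM(K)$ is pure, and free of finite rank over $R^W$.

The Hochschild homology $\HH_i(M)$ of a graded bimodule $M$ is the homology of
its Koszul complex $\Kos_i(M)=\Lambda^i(\V)\otimes M\sh{-2i}$ for the operators
$x\otimes1-1\otimes x$, where $x\in\V$.
For $\cK\in\sH_W$, we set
\[
\HHH^{i,m,k}(\cK)=\rH^k\bigl(n\mapsto\HH_i(\sM(\cK^n))^m\bigr).
\]
This is the indexing of \cite[\S6]{T21}.

\subsection{}

Let $\act:G\times\cB\to\cB\times\cB$ send $(g,x)\mapsto(g^{-1}x,x)$, and let
$\pr:G\times\cB\to G$ be the projection.
The \textbf{character functor} is $\CH=\pr_\ast\act^\ast$.

Let $p':\tilde G=G\times^BB\to G$ be the Grothendieck--Springer map, and let
$\tilde f:\tilde G\to T$ be induced by $f$.
Then $\tilde\cU=\tilde f^{-1}(1)$ is the reduced preimage of $\cU$.
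It is smooth of dimension $2N$, and we write $p:\tilde\cU\to\cU$ for the
restriction of $p'$.
Set
\[
\cG=p'_\ast\QL=\CH(\one),\qquad\cS=\iota^\ast\cG=p_\ast\QL.
\]
The map $p'$ is small, and is a Galois $W$-cover over the regular semisimple
locus $G^{\mathrm{rs}}$, where $\tilde f$ is $W$-equivariant \cite[\S3]{L81}.
So $\cG[\dim G]$ is an intermediate extension from $G^{\mathrm{rs}}$.
Thus $W$ acts on $\cG$ over $\mathbf{F}$, with $\cG^W=\QL$, and acts on $\cS$ by
restriction.

With $\sA$ as in the introduction, Trinh's functor is
\begin{equation}\label{eq:ah}
\AH^{j+k,j}(\cK)=\rH^k\bigl(n\mapsto\gr_j\,\sA^j(\cK^{-n})\bigr).
\end{equation}
It takes values in modules over $\End^\ast(\cS)$.
Lusztig \cite{L88} identified this algebra with $\QL[W]\ltimes R$, but we will
not need that fact.

\begin{rem}
Formula \eqref{eq:ah} is the first of the descriptions of $\AH$ in
\cite[\S3]{T21}.
We have shifted all objects on $\cB\times\cB$ by $\sh{r+N}$, kept the
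normalization $\CH(\one)=\cG$, and cancelled a shift $\sh{-r}$ common to both
arguments of $\Hom$.
The definition of $\CH$ in \cite{T21} also replaces a complex by the sum of its
shifted perverse cohomology sheaves.
That step does not change a pure complex over $\bar{\mathbf{F}}$ up to
isomorphism.
We omit it, as the base-change arguments in \cite{T21} require the exact functor.
\end{rem}

\section{Restriction to the Torus}\label{sec:torus}

\subsection{}

Let $\sB(K)=\Hom^\ast(\CH(K),\cG)$.
Pullback along $\tilde f$ gives an algebra map $\rH^\ast(T)\to\End^\ast(\cG)$,
so $\rH^\ast(T)$ acts on $\sB(K)$.
Let $\delta$ be the skyscraper sheaf at $1\in T$, and let
\[
\Phi(K)=f_!(\CH(K)|_B)\sh{2N},
\]
a $T$-equivariant complex on $T$.
For $E=\QL$ or $E=\delta$, we have
\[
\Hom^\ast_G(\CH(K),p'_\ast\tilde f^\ast E)
\simeq\Hom^\ast_B(\CH(K)|_B,f^\ast E)
\simeq\Hom^\ast_T(\Phi(K),E).
\]
The first step uses $[\tilde G/G]=[B/B]$.
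The second uses that $B/T$ is an affine space and that $f^!=f^\ast\sh{2N}$.
Since $p'_\ast\tilde f^\ast\delta=\iota_\ast\cS$, we obtain
\begin{equation}\label{eq:adjunction}
\sB(K)\simeq\Hom^\ast_T(\Phi(K),\QL),\qquad
\sA(K)\simeq\Hom^\ast_T(\Phi(K),\delta).
\end{equation}
These isomorphisms are natural in $E$.
So $\iota^\ast:\sB(K)\to\sA(K)$ is composition with $\QL\to\delta$, and
$\rH^\ast(T)$ acts on $\sB(K)$ through the endomorphisms of the constant sheaf
on $T$.

\begin{lem}\label{lem:paving}
For any word $\s$, the complex $\Phi(K_\s)$ is an iterated extension of
complexes $\QL\sh{2m}$ with $m\in\mathbf{Z}$.
\end{lem}

\begin{proof}
By base change, $\Phi(K_\s)=\varphi_!\QL\sh{2N}$, where
\[
\varphi:Y=\{(b,x_0,\ldots,x_d)\in B\times\bar O(\s):x_d=bx_0\}\to T
\]
sends a point to $f(b)$.
Write $C_w=BwB/B$.
For $v=(v_0,\ldots,v_d)\in W^{d+1}$, let $\Gamma_v\subseteq\bar O(\s)$ and
$Y_v\subseteq Y$ be the loci where $x_k\in C_{v_k}$ for all $k$.
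The $Y_v$ are $T$-stable, and are the successive differences in a filtration of
$Y$ by closed subsets.
So it suffices to show that each nonempty $Y_v$ is a tower of affine-space
bundles over $T$.
For then the trace map $(\varphi|_{Y_v})_!\QL\to\QL\sh{-2m}$ is an isomorphism,
$m$ being the relative dimension.

First, consider $\Gamma_v$.
The flag $x_0$ runs over the affine space $C_{v_0}$.
The condition on $(x_{k-1},x_k)$ is that both flags have the same image in
$G/P_{s_k}$, where $P_{s_k}$ is the minimal parabolic of $s_k$.
As $Y_v$ is nonempty, $C_{v_{k-1}}$ and $C_{v_k}$ map onto the same Schubert
cell of $G/P_{s_k}$, and $C_{v_k}$ is an $\mathbf{A}^0$- or
$\mathbf{A}^1$-bundle over that cell.
The choice of $x_k$, given the earlier flags, is a base change of this bundle.
So $\Gamma_v$ is a tower of affine-space bundles over a point.

Next, $x_d=bx_0$ forces $v_d=v_0$.
Let $C=C_{v_0}$ and write $b=ut$ with $u\in U$ and $t\in T$.
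The equation becomes $u(tx_0)=x_d$.
So $Y_v\to T\times\Gamma_v$ is the base change of
\[
U\times C\to C\times C,\qquad(u,x)\mapsto(x,ux),
\]
along the map $(tx_0,x_d)$.
The displayed map is a bundle whose fiber is the affine space
$U\cap v_0Uv_0^{-1}$.
\end{proof}

\subsection{}

Let $\sP(K)=\bigoplus_n\gr_n\sB^n(K)$, the \textbf{pure part} of $\sB(K)$.

\begin{lem}\label{lem:free}
For all $K\in\sC$:
\begin{enumerate}
\item $\sA(K)$ is pure, and free of finite rank over $R^W$.
\item $\iota^\ast:\sP(K)\to\sA(K)$ is an isomorphism.
\item The action map $\rH^\ast(T)\otimes\sP(K)\to\sB(K)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Through \eqref{eq:adjunction}, we can define $\sA$, $\sB$, $\sP$, and make sense
of (1)--(3), for any $T$-equivariant complex $\Phi$ on $T$.
The statements hold for $\Phi=\QL$, where $\sB=\rH^\ast(T)\otimes R$ and
$\sA=\sP=R$.
They are preserved by shifts $\sh{n}$, finite sums, and summands.
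By \eqref{eq:summand} and Lemma~\ref{lem:paving}, it remains to show that they
are preserved by extensions.

Let $\Phi'\to\Phi\to\Phi''\to\Phi'[1]$ be an exact triangle in which $\Phi'$ and
$\Phi''$ satisfy (1)--(3).
The connecting maps $\sA^n(\Phi')\to\sA^{n+1}(\Phi'')$ preserve weights, so they
vanish by (1).
By (3), the weights of $\sB^{n+1}(\Phi'')$ are at least $n+1$.
So the connecting maps $\sB^n(\Phi')\to\sB^{n+1}(\Phi'')$ kill $\sP(\Phi')$.
They are $\rH^\ast(T)$-linear up to sign, so by (3) again, they vanish.
Thus $\sA$, $\sB$, and $\sP$ all send the triangle to short exact sequences.
This gives (1) for $\Phi$, and the five lemma gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Lemma~\ref{lem:free} gives natural isomorphisms
\[
\sB(K)\xleftarrow{\ \sim\ }\rH^\ast(T)\otimes\sP(K)
\xrightarrow{\ \sim\ }\rH^\ast(T)\otimes\sA(K).
\]
On the right, the summand of degree $i+j$ and weight $2i+j$ is
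$\Lambda^i(\V)\otimes\sA^j(K)$.
Only $W$-equivariance is left.
The group $W$ preserves $\sP(K)$ because it commutes with Frobenius, and the map
$\iota^\ast$ is equivariant by the definition of the action on $\cS$.
For the left arrow, we need $\rH^\ast(T)\to\End^\ast(\cG)$ to be equivariant,
and it is enough to check this on the generators $\rH^1(T)$.

Over $G^{\mathrm{rs}}$, equivariance holds because $W$ acts by deck
transformations and $\tilde f$ is equivariant.
So it suffices to show that $\End^1(\cG)\to\End^1(\cG|_{G^{\mathrm{rs}}})$ is
injective.
If $h$ is the inclusion of $G\setminus G^{\mathrm{rs}}$, then the kernel is a
quotient of $\Hom^0(h^\ast\cG,h^!\cG[1])$.
Since $\cG[\dim G]$ is an intermediate extension, its $h^\ast$ lies in perverse
degrees $\leq-1$ and its $h^!$ lies in perverse degrees $\geq1$.
So this $\Hom$ is zero.
\end{proof}

\section{Positive Braids}\label{sec:braids}

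\subsection{}

Let $\beta=\sigma_{s_1}\cdots\sigma_{s_d}$ and $\s=(s_1,\ldots,s_d)$.
Let $O(\beta)\subseteq\bar O(\s)$ be the open locus where $x_{k-1}\neq x_k$ for
all $k$, and let $\Delta_\beta=(e|_{O(\beta)})_!\QL$.
Set
\[
\cU(\beta)=\{(u,x_0,\ldots,x_d)\in\cU\times O(\beta):x_d=ux_0\},\qquad
\cZ(\beta)=\tilde\cU\times_\cU\cU(\beta).
\]
Up to nilpotents, which do not affect cohomology, $\cZ(\beta)$ is the
\textbf{Steinberg scheme} of $\beta$.
By definition, $\rH^{!,G}_{-n}(\cZ(\beta))$ is the $n$th cohomology of the
dualizing complex of the stack $[\cZ(\beta)/G]$.

Let $z:\cZ(\beta)\to\tilde\cU$ be the projection.
Base change gives $p^\ast\iota^\ast\CH(\Delta_\beta)=z_!\QL$.
The stack $[\tilde\cU/G]$ is smooth of dimension $-r$, so its dualizing complex
is $\QL\sh{-2r}$.
Therefore,
\begin{equation}\label{eq:bm}
\sA^n(\Delta_\beta)\simeq\Hom^n(z_!\QL,\QL)
\simeq\rH^n_G(\cZ(\beta),z^!\QL)
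\simeq\rH^{!,G}_{-(n+2r)}(\cZ(\beta))(r).
\end{equation}
As in \cite{T21}, this isomorphism defines the action of $\End^\ast(\cS)$ on the
homology of $\cZ(\beta)$.

\subsection{}

For $J\subseteq\{1,\ldots,d\}$, let $\bar O_J\subseteq\bar O(\s)$ be the locus
where $x_{k-1}=x_k$ for all $k\in J$.
It is the variety attached to the word $\s$ with the letters in $J$ deleted.
The extension by zero of the constant sheaf on $O(\beta)$ has the
inclusion-exclusion resolution
\begin{equation}\label{eq:resolution}
\QL\to\bigoplus_{|J|=1}(\QL)_{\bar O_J}\to
\bigoplus_{|J|=2}(\QL)_{\bar O_J}\to\cdots
\end{equation}
Applying $e_\ast$ to each term gives a complex $\cK_\beta\in\sH_W$, which begins
in degree zero.
By base change, $\cK_\beta$ is the convolution of the restriction maps
$[K_{(s_k)}\to\one]$.
Since $\cR(\sigma_s)=[K_{(s)}\to\one]\sh{1}$ by definition, we have
$\cR(\beta)=\cK_\beta\sh{d}$.

\begin{proof}[Proof of Theorem \ref{thm:braids}]
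Filter \eqref{eq:resolution} by its brutal truncations, and apply
$\sA\circ e_\ast$.
We get a finite, Frobenius-equivariant spectral sequence
\[
E_1^{k,m}=\sA^m(\cK_\beta^{-k})\implies\sA^{k+m}(\Delta_\beta),
\]
whose first differential is induced by that of $\cK_\beta$.
By Theorem~\ref{thm:torus}, $E_1^{k,m}$ has weight $m$.
All later differentials change $m$, so they vanish.
Thus
\[
\AH^{k+m,m}(\cK_\beta)=E_2^{k,m}\simeq\gr_m\,\sA^{k+m}(\Delta_\beta).
\]
The algebra $\End^\ast(\cS)=\sA(\one)$ is pure and acts on the spectral
sequence, so these isomorphisms respect its action.
Finally, $\AH^{i,j}(\cK_\beta\sh{d})=\AH^{i-d,j-d}(\cK_\beta)$, and
\eqref{eq:bm} completes the proof.
\end{proof}

\section{Hochschild Homology}\label{sec:hochschild}

\subsection{}

We now identify the $W$-invariants of $\sB(K)$.

\begin{lem}[Webster--Williamson]\label{lem:ww}
Naturally in $L\in\sC$, we have
\[
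\gr_m\,\rH^{m-i}_G(G\times\cB,\act^\ast L)\simeq\HH_i(\sM(L))^m.
\]
\end{lem}

\begin{proof}
The map $\act$ factors as
\[
G\times\cB\to(G/U\times G/U)/T\xrightarrow{\ \tau\ }\cB\times\cB,
\]
where the first arrow sends $(g,yB)\mapsto[g^{-1}yU,yU]$.
That arrow is a bundle with fiber $U$, so it does not change cohomology.
The map $\tau$ is a torsor under $(T\times T)/T\simeq T$, with Chern classes
$x\otimes1-1\otimes x$ for $x\in\V$.
Its Leray spectral sequence with coefficients in $L$ is
\[
E_2^{n,i}=\sM(L)^n\otimes\Lambda^i(\V)(-i)\implies
\rH^{n+i}_G(G\times\cB,\act^\ast L).
\]
The differential $d_2$ is the Koszul differential:
For a $\mathbf{G}_m$-torsor, this is the Gysin sequence, and $\tau$ is a fiber
product of $\mathbf{G}_m$-torsors.
So $E_3^{n,i}=\HH_i(\sM(L))^{n+2i}$.
Since $\sM(L)$ is pure, this term has weight $n+2i$.
The target of $d_a$ then has weight $n+2i+2-a$, so $d_a=0$ for $a\geq3$.
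Terms of the same total degree have distinct weights, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kr}]
Let $K\in\sC$.
We have $\cG^W=\QL$.
Moreover, $\pr$ is smooth and proper of relative dimension $N$, and $\act$ is
smooth.
Hence
\[
\sB(K)^W=\Hom^\ast(\CH(K),\QL)\simeq\Hom^\ast(\act^\ast K,\QL\sh{2N})
\simeq\rH^\ast_G(G\times\cB,\act^\ast\sD K).
\]
Take $W$-invariants in Theorem~\ref{thm:torus}, and apply Lemma~\ref{lem:ww} to
$L=\sD K$.
As $\Lambda^i(\V)$ is self-dual, the result is
\begin{equation}\label{eq:termwise}
\HH_i(\sM(\sD K))^{2i+j}\simeq\Hom_W(\Lambda^i(\V),\sA^j(K)),
\end{equation}
naturally in $K$.
Now let $K$ run over the terms of a complex, and take $k$th cohomology.
The left side gives $\HHH^{i,2i+j,k}\circ\sD$.
Since $\sA$ is pure and $\Hom_W(\Lambda^i(\V),-)$ is exact, the right side gives
$\Hom_W(\Lambda^i(\V),\AH^{j+k,j})$.
\end{proof}

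\section{Duality}\label{sec:duality}

\subsection{}

We write $a$ for the map from any $G$-variety to the point, and set
$\rH^\ast_{c,G}(X,E)=\rH^\ast_G(\pt,a_!E)$.

\begin{lem}\label{lem:perfect}
Let $\cC$ be a $G$-equivariant complex on the point.
If $\Hom^\ast(\cC,\QL)$ is free of finite rank over $R^W$, then composition is a
perfect $R^W$-valued pairing between this module and $\rH^\ast_G(\pt,\cC)$.
\end{lem}

\begin{proof}
Work over $\bar{\mathbf{F}}$.
A homogeneous basis gives a morphism from $\cC$ to a finite sum of shifts of
$\QL$, whose cone is killed by $\Hom^\ast(-,\QL)$.
The cone must be zero, since otherwise its top cohomology sheaf, which is
constant as $G$ is connected, would give a nonzero map to a shift of $\QL$.
So we may assume that $\cC=\QL$, where the claim is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We have $\Hom^\ast(a_!K,\QL)=\sM(\sD K)\sh{2N}$, which is free.
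So Lemma~\ref{lem:perfect} gives a natural isomorphism of bimodules
$\sM(K)^\vee\simeq\sM(\sD K)\sh{2N}$.
By the self-duality of the Koszul complex,
\[
\Kos_{r-\bullet}(\sM(K))^\vee\simeq\Kos_\bullet(\sM(\sD K))\sh{2r+2N}.
\]
The isomorphism \eqref{eq:termwise} is $R^W$-linear by naturality, because $R^W$
acts through morphisms $K\to K\sh{2n}$.
So by Theorem~\ref{thm:torus}, the complex on the right has free homology.
A bounded complex of free modules with free homology splits, so its homology
commutes with $(-)^\vee$.
Thus $\HH_{r-i}(\sM(K))$ is free, with dual $\HH_i(\sM(\sD K))\sh{2r+2N}$.
Now apply \eqref{eq:termwise}.
\end{proof}

\begin{rem}\label{rem:knots}
If $H$ is a graded $R^W$-module of finite dimension, with linear dual $H^\ast$,
then $\Ext^n_{R^W}(H,R^W)$ is $H^\ast\sh{2r+2N}$ for $n=r$ and zero otherwise.
So whenever $\HHH(\cK)$ is finite-dimensional, Theorem~\ref{thm:dual} gives
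\[
\Hom_W(\Lambda^i(\V),\AH^{j+k,j}(\cK))\simeq\HHH^{r-i,-2i-j,r-k}(\cK)^\ast.
\]
\end{rem}

\subsection{}

Let $\cS'=\mathcal{H}om(\cS,a^!\QL)\sh{-4N}$, with the contragredient $W$-action.
Poincar\'e duality on $\tilde\cU$ identifies $\cS'$ with $p_!\QL$.
Set
\[
\sA_c(K)=\rH^\ast_{c,G}(\cU,\iota^\ast\CH(K)\otimes\cS').
\]
By the K\"unneth formula, $\sA_c(\Delta_\beta)=\rH^\ast_{c,G}(\cZ(\beta))$.
This defines the $W$-action in Corollary~\ref{cor:compact}: It is the transpose
of the action on Borel--Moore homology.

\begin{proof}[Proof of Corollary \ref{cor:compact}]
For $K\in\sC$, let $\cC=a_!(\iota^\ast\CH(K)\otimes\cS')\sh{4N}$.
By adjunction and biduality, $\Hom^\ast(\cC,\QL)=\sA(K)$.
So Theorem~\ref{thm:torus} and Lemma~\ref{lem:perfect} give
$\sA(K)^\vee\simeq\sA_c(K)\sh{4N}$, naturally and compatibly with $W$ and
Frobenius.
In particular, $\sA_c(K)$ is pure.
Dualizing Theorem~\ref{thm:dual} and exchanging $i$ with $r-i$, we get
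\[
\HH_i(\sM(K))^{2i+j}\simeq\Hom_W(\Lambda^{r-i}(\V),\sA_c^{j+2N}(K)).
\]
As in Section~\ref{sec:braids}, the resolution \eqref{eq:resolution} gives a
spectral sequence
\[
E_1^{k,m}=\sA_c^m(\cK_\beta^k)\implies\rH^{k+m}_{c,G}(\cZ(\beta)),
\]
and purity gives $E_2^{k,m}\simeq\gr_m\,\rH^{k+m}_{c,G}(\cZ(\beta))$.
Since $\cR(\beta)=\cK_\beta\sh{d}$, taking $m=j+d+2N$ finishes the proof.
\end{proof}

\begin{ex}
Let $G=\mathrm{SL}_2$ in odd characteristic, and let $\beta=\sigma$ be the
positive generator.
Then $\cZ(\sigma)\simeq G/\{\pm1\}$, and $W$ acts trivially on its homology.
The equivariant Borel--Moore homology is a line in degree and weight $0$.
So Theorems~\ref{thm:braids} and \ref{thm:kr} say that $\HHH(\cR(\sigma^{-1}))$
is a line in tridegree $(0,-1,0)$.
Similarly, $\rH^\ast_{c,G}(\cZ(\sigma))$ is a line in degree $3$ and weight $2$.
So Corollary~\ref{cor:compact} says that $\HHH(\cR(\sigma))$ is a line in
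tridegree $(1,1,1)$.
Both agree with the direct computation from
$\sM(\IC_s)=R\otimes_{R^W}R\sh{1}$.
\end{ex}

\end{document}
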